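# Massive Gravity, Multi-Gravity and the Absence of Hidden Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ghost-free potentials of massive gravity are finely tuned, and coset constructions based on particular groups have not explained the tuning. We treat all groups at once by classifying the local symmetries of the field equations, to all orders about flat space in $D\ge4$ dimensions. The transformations may be nonlinearly realized, contain any number of derivatives and depend arbitrarily on the coordinates. In the de Rham–Gabadadze–Tolley (dRGT) theory, and for every other Lorentz invariant potential with a Fierz–Pauli mass term, each such symmetry is a Poincaré transformation, up to gauge transformations and terms that vanish on shell. No symmetry breaking pattern realized on these fields can therefore select the dRGT potentials, either as invariants or as Wess–Zumino terms. In bi-gravity and multi-vielbein theories we show that every local symmetry is a gauge transformation on shell, even when masses are degenerate. Parity violating potentials are included throughout.

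## 1 Introduction

A generic potential for the graviton propagates a ghost. The dRGT theory [1] avoids it through infinitely many relations among the couplings [2], and one would like to know whether a symmetry enforces them.

Goon, Hinterbichler, Joyce and Trodden [3] studied this question with the coset construction. They started from diffeomorphisms and local Poincaré transformations, and found that the largest linearly realized subgroup compatible with the dRGT terms is a diagonal Lorentz group. That group allows arbitrary potentials. They expected no other breaking pattern to do better, because loops detune the potential [4]. This is evidence rather than proof, since a symmetry might be broken by the regulator or deformed along with the action.

Other groups have also been tried. The potentials by themselves have a local $SL(4)$ invariance, which the kinetic term breaks [5]. Garcia-Saenz, Kang and Penco [6] gauged the Galileon algebra and again found no restriction on the interactions. They explicitly left room for a hidden symmetry, and tied a subfamily of the dRGT potentials to the special Galileon.

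In this paper we assume no group, and instead determine all local symmetries. The results are as follows.

- In massive gravity, the algebra of local symmetries modulo gauge and trivial transformations is exactly the Poincaré algebra. The subgroup found in [3], together with translations, is thus maximal among all local transformations.

- The algebra is the same at the dRGT couplings as away from them. Every symmetry of dRGT extends to every Poincaré invariant deformation, so none can protect the tuning.

- In bi-gravity and multi-gravity only gauge transformations survive. In particular, no continuous flavor symmetry rotates gravitons of equal mass into one another.

We specify the theories in the rest of this section and define local symmetries in Section 2. Section 3 collects the facts we need about the free fields and the cubic vertex. Massive gravity is treated in Section 4 and multi-gravity in Section 5. We conclude in Section 6.

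### 1.1 Brief review of massive gravity and multi-gravity

We consider actions of the form

$$
S=\sum_{I=1}^{\mathcal N} w_I\int d^Dx\,\sqrt{-g_I}\,R[g_I]-\int d^Dx\,V,\qquad g_I=\eta+h_I,\quad w_I>0. \tag{1.1}
$$

The potential $V$ is a power series in the $h_I$ without derivatives, and $h_I=0$ is a solution.

In *massive gravity*, $\mathcal N=1$ and $V$ is Lorentz invariant. The quadratic action is that of Fierz and Pauli, with $m^2\neq0$.

In *multi-gravity*, $\mathcal N\ge2$ and $V$ is a scalar density. The quadratic potential has Fierz–Pauli form, with a mass matrix $\mathsf M$ that is self-adjoint for $\langle u,v\rangle=\sum_I w_Iu_Iv_I$. We assume that its only zero mode is $(1,\dots,1)$. The spectrum is then one massless field $H$ and $\mathcal N-1$ fields $\phi^A$ with $m_A^2\ne0$.

The main examples are the vielbein potentials of [7] and, in $D=4$, the parity violating terms of [3]:

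$$
\epsilon_{a_1\dots a_D}\,{\bf e}_{I_1}^{a_1}\wedge\dots\wedge{\bf e}_{I_D}^{a_D},\qquad 
\eta_{ab}\eta_{cd}\,{\bf e}_I^a\wedge{\bf e}_J^b\wedge{\bf e}_K^c\wedge{\bf e}_L^d. \tag{1.2}
$$

In massive gravity one vielbein is frozen to ${\bf 1}^a=dx^a$. Appendix A reduces these theories to (1.1) when the squared masses are positive. Only special multi-vielbein couplings are ghost free [8], but ghost freedom plays no role below.

### 1.2 Hidden symmetries in field theory

The closest precedent is the theorem of Anderson and Torre [9]. It states that the local symmetries of the four-dimensional vacuum Einstein equations are field dependent diffeomorphisms and constant rescalings. It does not cover massive fields.

The Coleman–Mandula theorem [10] suggests the answer we find. However, it concerns unbroken symmetries of an exact unitary S-matrix, which massive gravity is not known to possess. We borrow two of its ideas: commuting a generator with translations, and restricting it to a few fixed momenta. In place of elastic scattering we use the cubic vertex at complex momenta. Cubic vertices were used in a related way for massless higher spins in [11].

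**Conventions:** The metric is mostly plus and $D\ge4$. Plane waves are written $e^{k\cdot x}$ with complex $k$, so the mass shell is $k^2=m^2$. Fields, actions and transformations are real. "Lorentz" and "Poincaré" refer to the connected groups.

## 2 Review of local symmetries

We adapt the usual definitions [12] to perturbation theory on a convex open set $U\subset\mathbb R^D$. A *local function* of fields $\Phi$ is a formal series

$$
F=F_0+F_1+F_2+\cdots .
$$

Here $F_n$ is a homogeneous polynomial of degree $n$ in $\Phi$ and finitely many of its derivatives, with coefficients in $C^\infty(U)$. The number of derivatives may grow with $n$, and convergence is not required. We write $\partial_\mu$ for the total derivative and $\hat\partial_\mu$ for the derivative of the explicit coordinate dependence.

The field equations are $E=E_1[\Phi]+E_2(\Phi,\Phi)+\cdots$, with $E_2$ symmetric and bilinear. We use two notions of vanishing on shell:

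- $F\approx0$ means $F=\mathcal O E$, where $\mathcal O$ is a differential operator with local coefficients, of finite order in each degree.
- $F_n\simeq0$ means the same with $E$ replaced by the free equations $E_1$.

A transformation $\delta_Q\Phi=Q$, with $Q$ local, is a *symmetry* if

$$
\delta_QE=E_1[Q]+2E_2(\Phi,Q)+\cdots\approx0 . \tag{2.1}
$$

A transformation that also moves the coordinates by $\zeta^\mu$ is put in this form by subtracting $\zeta^\mu\partial_\mu\Phi$. Any transformation that changes the Lagrangian by a total derivative obeys (2.1), so Wess–Zumino terms are covered. A symmetry with $Q_0\neq0$ moves the vacuum and is spontaneously broken.

A symmetry with $Q\approx0$ is *trivial*. Such transformations exist for every action and leave all solutions fixed. Symmetries are closed under commutators and under $\hat\partial_\mu$.

We will repeatedly use the following fact:

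$$
\text{if } F\approx0,\text{ then its lowest nonzero term obeys } F_n\simeq0. \tag{2.2}
$$

To prove it, write $F=\mathcal OE$ and let $\mathcal O_j$ be the lowest term of $\mathcal O$. If $\mathcal O_jE_1\ne0$ we are done. Otherwise $\mathcal O_j$ is a relation among the derivatives of $E_1$, which are linear forms in a polynomial ring. Such relations are generated by antisymmetric ones and by linear ones.

The linear relations are the Noether identities of the free theory. A Fierz–Pauli field has none, and $H$ has only the Bianchi identity, which extends to the Noether identity of diffeomorphism invariance. The antisymmetric relations also extend to identities among the full equations. Subtracting these identities from $\mathcal O$ raises $j$, and the process stops because $j<n$.

In particular, the lowest term of a symmetry satisfies $E_1[Q_n]\simeq0$.

## 3 Linearized gravity

We need three kinds of free field: Fierz–Pauli fields, at most one massless graviton $H$, and *spectators*, which do not appear in the action. Spectators will serve as Stückelberg fields and as gauge parameters.

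### 3.1 Plane waves and symbols

The Fierz–Pauli equations are equivalent to

$$
(\Box-m^2)\phi_{\mu\nu}=0,\qquad \partial^\mu\phi_{\mu\nu}=0,\qquad \phi^\mu{}_\mu=0.
$$

Let $\Sigma=\{k\in\mathbb C^D:k^2=m^2\}$. For $k^2\neq0$, let $\Pi_k$ be the projector onto the space $V_k$ of symmetric tensors that are transverse and traceless. On $\Sigma$ it is polynomial in $k$. We use the following families of plane wave solutions, where $\epsilon$ is constant and $C$ is a constant tensor with the symmetries of the Weyl tensor.

| Field | Polarization | Momentum |
|---|---|---|
| massive | $\Pi_k\epsilon$ | $k^2=m^2$ |
| $H$, pure gauge | $k_{(\mu}\epsilon_{\nu)}$ | arbitrary |
| $H$, null | $C_{\mu\rho\nu\sigma}k^\rho k^\sigma$ | $k^2=0$ |
| spectator | $\epsilon$ | arbitrary |

Evaluate $F_n$ on a sum of $n$ such waves, keep the multilinear term and remove the exponentials. The result is a *symbol* $f(x;k_1,\dots,k_n)$, polynomial in the momenta. On symbols, $\partial_\mu$ acts as $\hat\partial_\mu+K_\mu$ with $K=\sum_ik_i$.

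We have $F_n\simeq0$ if and only if all its symbols vanish. It suffices to check this for $n=1$, since tensor products of injective linear maps are injective.

For a spectator the claim is clear. For a massive field, $\phi\simeq\Pi\phi$, and a polynomial that vanishes on $\Sigma$ is divisible by $k^2-m^2$.

For $H$, a linear function that vanishes on pure gauge waves is a combination of derivatives of the linearized curvature. On shell, the $j$-th derivative of the curvature is a traceless tensor of Young shape $(j+2,2)$, which is irreducible under $O(D)$ [13]. The null waves span a nonzero invariant subspace of these tensors, and hence all of them.

The degree of a symbol is the least degree of a polynomial representing it. Top degree parts multiply as functions on a product of null cones and copies of $\mathbb C^D$. This variety is irreducible, so *a product of nonzero top parts is nonzero*.

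### 3.2 Symmetries beyond linear order

Let $c$ be a constant. If $n\geq2$, or if $n=1$ and $F_1$ contains only spectators, then

$$
(\Box-c)F_n\simeq0\quad\Longrightarrow\quad F_n\simeq0. \tag{3.1}
$$

Indeed, the top part of $[(\hat\partial+K)^2-c]f=0$ is $K^2f_{\rm top}=0$. The top part of $K^2$ is nonzero, because it contains $2k_1\cdot k_2$ or the square of an unconstrained momentum. Using $K_\mu$ in place of $K^2$ shows that, for any $n\ge1$,

$$
\partial_\mu F_n\simeq0\quad\Longrightarrow\quad F_n\simeq0. \tag{3.2}
$$

We also need a theorem of Barnich, Brandt and Henneaux [14]. In a linear Lagrangian theory with irreducible gauge symmetries on a contractible domain, a local $p$-form with $0<p<D-2$ that is closed on shell is exact on shell. Spectators are allowed, since they carry irreducible shift symmetries. We use the case $p=1$.

Let $F_{\mu\nu}$ be symmetric and of degree $n$, and let ${\rm Riem}(F)$ be its linearized curvature. If ${\rm Riem}(F)\simeq0$, the theorem gives an antisymmetric local $\ell_{\mu\nu}$ with

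$$
\partial_\mu F_{\nu\rho}-\partial_\nu F_{\mu\rho}\simeq\partial_\rho\ell_{\mu\nu}.
$$

The form $(F_{\nu\rho}+\ell_{\rho\nu})dx^\rho$ is then closed on shell. A second application gives

$$
{\rm Riem}(F)\simeq0\quad\Longrightarrow\quad F_{\mu\nu}\simeq2\partial_{(\mu}\zeta_{\nu)}, \tag{3.3}
$$

with $\zeta$ local and of degree $n$. We call a variation *linearized gauge* if its $H$ component has this form and its massive components vanish. In massive gravity there is no $H$, so linearized gauge means zero. Two consequences follow.

**(a)** *If $Q_0=Q_1=0$, or if every term of $Q$ contains a spectator, then the symmetry $Q$ acts trivially on the spin-2 fields in massive gravity. In multi-gravity it acts as a trivial transformation plus a diffeomorphism with a local parameter.*

The lowest term obeys $E_1[Q_n]\simeq0$. This implies $(\Box-m_A^2)Q^A_n\simeq0$ and $\Box\,{\rm Riem}(Q_n^H)\simeq0$. By (3.1) and (3.3), $Q_n$ is linearized gauge on shell. We subtract the corresponding full diffeomorphism and a trivial symmetry, which raises $n$, and repeat. Every step respects the degree in the spectators.

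**(b)** *If $n\ge1$ and each $\hat\partial_\rho Q_n$ is linearized gauge on shell, then $Q_n$ has constant coefficients on shell, up to a linearized gauge term.*

Let $\zeta_{(\rho)}$ be the gauge parameters. The vector $\hat\partial_\sigma\zeta_{(\rho)}-\hat\partial_\rho\zeta_{(\sigma)}$ obeys the Killing equation on shell. Its second total derivatives therefore vanish, and by (3.2) so does the vector. The ordinary Poincaré lemma on $U$ gives $\zeta_{(\rho)}\simeq\hat\partial_\rho\zeta$. Subtracting the variation with parameter $\zeta$ removes the explicit coordinate dependence.

### 3.3 The cubic vertex

We need only one on-shell cubic amplitude. Choose complex null vectors with $n\cdot\bar n=y\cdot\bar y=1$ and all other products zero. For arbitrary masses, including zero, set

$$
\begin{aligned}
k_1&=\bar n+\tfrac12m_1^2\,n, & z_1&=y,\\
k_2&=-k_1-k_3, & z_2&=\bar y-n,\\
k_3&=y+\tfrac12m_3^2\,\bar y+\tfrac12(m_2^2-m_1^2-m_3^2)\,n,\qquad & z_3&=n .
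\end{aligned} \tag{3.4}
$$

Then $k_i^2=m_i^2$ and $z_i^2=z_i\cdot k_i=0$, so $z_{i\mu}z_{i\nu}e^{k_i\cdot x}$ solves the free equations. Moreover,

$$
z_3\cdot z_1=z_3\cdot z_2=0,\qquad z_1\cdot z_2=1,\qquad z_3\cdot k_1=-z_3\cdot k_2=1.
$$

In a term built with $\eta$, both indices of the third wave must therefore be contracted with derivatives. A term without derivatives that contains the Levi-Civita symbol also vanishes, since only three vectors are available. Hence the potential does not contribute.

Up to a total derivative, and terms that are at least quartic for transverse traceless fields, the Einstein–Hilbert Lagrangian is

$$
\tfrac14\sqrt{-g}\left(2g^{\mu\alpha}g^{\nu\rho}g^{\beta\sigma}-g^{\mu\nu}g^{\alpha\rho}g^{\beta\sigma}\right)\partial_\mu g_{\rho\sigma}\,\partial_\nu g_{\alpha\beta}.
$$

The only cubic term that contributes is $\tfrac14h^{\mu\nu}\partial_\mu h_{\rho\sigma}\partial_\nu h^{\rho\sigma}$, which gives $-\tfrac12$. If the three waves lie along mass eigenvectors $u,v,t$, the trilinear term of (1.1) is

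$$
\mathcal A=-\tfrac12\sum_Iw_Iu_Iv_It_I . \tag{3.5}
$$

## 4 Massive gravity

### 4.1 Symmetries and algebras

Call $(k_1,k_2)$ a *triangle* if $k_1$, $k_2$ and $K=k_1+k_2$ all lie in $\Sigma$. The on-shell cubic vertex is the map

$$
B:V_{k_1}\otimes V_{k_2}\to V_K,\qquad B(\epsilon_1,\epsilon_2)=e^{-K\cdot x}\,\Pi_KE_2\big(\epsilon_1e^{k_1\cdot x},\epsilon_2e^{k_2\cdot x}\big).
$$

The Gram matrix of a triangle is nondegenerate, since $k_1\cdot k_2=-m^2/2$. By Witt's theorem, $G=SO(D,\mathbb C)$ acts transitively on triangles. Thus $B$ vanishes on all triangles or on none.

The stabilizer $G_k\cong SO(D-1,\mathbb C)$ of $k\in\Sigma$ is connected and acts irreducibly on $V_k$. We denote the Lie algebras of $G$ and $G_k$ by $\mathfrak g$ and $\mathfrak g_k$.

Our main result is the following.

> *Let $S[h]$ be a local, Poincaré invariant action in $D\geq4$ that begins with the Fierz–Pauli action with $m^2\ne0$, and suppose $B\neq0$. Then every symmetry has the form*
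> $$Q\approx\mathcal L_\xi h \tag{4.1}$$
> *for a Killing vector $\xi$ of $\eta$.*

By (3.5), $B\neq0$ for the Einstein–Hilbert term with any potential. The statement also permits derivative interactions. Some hypothesis on the interactions is necessary, because the free theory has infinitely many symmetries. The proof occupies Sections 4.2–4.5.

### 4.2 Broken generators

The two lowest orders of (2.1) are

$$
E_1[Q_0]=0,\qquad E_1[Q_1]+2E_2(Q_0,h)\simeq0. \tag{4.2}
$$

The symbol $q(x,k)$ of $Q_1$ has finite degree in $k$. Expanding it in a basis of polynomial functions on $\Sigma$ turns (4.2) into a finite linear system $P(\hat\partial)u=0$ with constant coefficients. The unknown $u(x)$ collects $Q_0$ and the coefficients of $q$.

This system has no nonzero exponential solution $Q_0=\epsilon\, e^{p\cdot x}$, $q=\chi(k)e^{p\cdot x}$ with $p\neq0$. There are two cases.

If $\epsilon=0$, the free equations give $(2p\cdot k+p^2)\chi(k)=0$ on $\Sigma$, so $\chi=0$.

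If $\epsilon\ne0$, then $p\in\Sigma$ and $\epsilon\in V_p$. For a triangle $(p,k)$, apply $\Pi_{p+k}$ to the second equation in (4.2). This removes the $E_1$ term and leaves $B(\epsilon,\cdot)=0$. The polarizations with this property for every such $k$ form a $G_p$-invariant subspace of $V_p$. It is nonzero, so it is all of $V_p$, which contradicts $B\ne0$.

The matrix $P(p)$ is therefore injective for every complex $p\ne0$, and its maximal minors have no common zero away from the origin. By the Nullstellensatz, the ideal they generate contains all monomials of sufficiently high degree. By Cramer's rule, each minor annihilates $u$ as a differential operator. Hence $u$ is a polynomial.

A polynomial solution of $(\Box-m^2)Q_0=0$ vanishes, as one sees from its top degree part. We conclude that

$$
Q_0=0,\qquad q(x,k)\text{ is polynomial in }x. \tag{4.3}
$$

No local symmetry is spontaneously broken. By (a), a symmetry is determined by $q$ up to a trivial one.

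### 4.3 Translation invariant generators

Suppose that $q$ does not depend on $x$. After adding a trivial symmetry, $Q_1=\tilde q(\partial)h$ has constant coefficients, and $q(k)$ is the restriction of $\tilde q(k)$ to $V_k$. The free equations give $E_1\tilde q=\mathcal DE_1$ for an operator $\mathcal D$ with constant coefficients. Applying (2.2) to $\delta_QE-\mathcal DE$ yields

$$
E_1[Q_2]+2E_2(h,\tilde qh)-\mathcal DE_2(h,h)\simeq0 . \tag{4.4}
$$

Acting with $\hat\partial_\mu$ and using (3.1) shows that the symbol of $Q_2$ is independent of $x$.

Next we identify $\mathcal D$ on shell. With a suitable normalization,

$$
\Pi_kE_1(k)=E_1(k)\Pi_k=(k^2-m^2)\Pi_k .
$$

Multiplying $E_1\tilde q=\mathcal DE_1$ by $\Pi$ on both sides gives $\Pi\tilde q\Pi=\Pi\mathcal D\Pi$ off $\Sigma$, and by continuity on $\Sigma$. On $\Sigma$ we also have $\Pi\mathcal DE_1=0$, and $E_1$ is invertible on $\ker\Pi$. Together these give $\Pi\mathcal D=q\,\Pi$ on $\Sigma$.

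Evaluating (4.4) on a triangle and applying $\Pi_K$ now removes $Q_2$ and leaves

$$
q(K)B(\epsilon_1,\epsilon_2)=B\big(q(k_1)\epsilon_1,\epsilon_2\big)+B\big(\epsilon_1,q(k_2)\epsilon_2\big). \tag{4.5}
$$

Let $\mathfrak q$ be the complex span of the symbols of all such symmetries. Its elements satisfy (4.5). It is closed under pointwise commutators and under complex conjugation. It is also preserved by $G$, because Lorentz transformations are symmetries and do not raise the degree of a symbol.

### 4.4 Generators that act on the spin

We now show that every $q(k)\in\mathfrak q$ is proportional to the identity. Let $\mathfrak t$ be the Lie algebra of traceless parts of elements of $\mathfrak q$. Note that $[\mathfrak t,\mathfrak t]\subset\mathfrak q$. Evaluation at $k$ has a kernel $\mathfrak n_k$ and an image $\mathfrak t_k\subset\mathfrak{sl}(V_k)$, which is normalized by $G_k$. Suppose that $\mathfrak t\ne0$, so that every $\mathfrak t_k$ is nonzero.

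The algebra $\mathfrak t_k$ is semisimple. By Lie's theorem, its radical has a nonzero simultaneous eigenspace in $V_k$. The connected group $G_k$ permutes the finitely many such eigenspaces and so preserves each one. By irreducibility, the radical acts by scalars, and these vanish because they are traceless.

Connectedness also implies that $G_k$ preserves every ideal of $\mathfrak t_k$. It therefore preserves each of the finitely many maximal ideals $\mathfrak m$ of $\mathfrak t$ that contain $\mathfrak n_k$. Fix a triangle and consider these ideals at $k_1$.

**Some $\mathfrak m\supset\mathfrak n_{k_1}$ is not $G$-invariant.** The subalgebra $\mathfrak g_{k_1}\subset\mathfrak g$ is maximal, since its complement is the irreducible vector representation. Neither $k_2$ nor $K$ is proportional to $k_1$, so $\mathfrak g_{k_1}$ generates $\mathfrak g$ together with either $\mathfrak g_{k_2}$ or $\mathfrak g_K$. It follows that $\mathfrak m$ contains neither $\mathfrak n_{k_2}$ nor $\mathfrak n_K$.

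Both of these ideals then map onto the simple algebra $\mathfrak t/\mathfrak m$, and so does

$$
\mathfrak a=[\mathfrak n_{k_2},\mathfrak n_K]\subset\mathfrak q .
$$

Elements of $\mathfrak a$ vanish at $k_2$ and $K$, while their values at $k_1$ form a nonzero ideal of $\mathfrak t_{k_1}$. The span of $\mathfrak a(k_1)V_{k_1}$ is a nonzero $G_{k_1}$-invariant subspace, so it equals $V_{k_1}$. Equation (4.5) then gives $B=0$, a contradiction.

**Every $\mathfrak m\supset\mathfrak n_{k_1}$ is $G$-invariant.** Their intersection $\mathfrak n_{k_1}$ is then $G$-invariant. Its elements vanish on all of $\Sigma$, so it is zero. Thus $\mathfrak t\cong\mathfrak t_k$ is finite dimensional and semisimple, and $\mathfrak g$ acts on it by inner derivations. This defines a homomorphism $\rho:\mathfrak g\to\mathfrak t$. Evaluating at $k$ gives a representation $\rho_k$ of the whole Lorentz algebra on $V_k$.

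Let $\tau$ be the spin-2 representation of $\mathfrak g_k$ on $V_k$. For $X\in\mathfrak g_k$, the matrices $\tau(X)$ and $\rho_k(X)$ induce the same derivation of $\mathfrak t_k$. Hence $\rho'=\tau-\rho_k$ commutes with $\mathfrak t_k$, and is a representation of $\mathfrak g_k$ commuting with $\rho_k$.

If $\rho=0$, Schur's lemma gives $\mathfrak t_k=0$, contrary to assumption. Otherwise $\rho_k$ is faithful on $\mathfrak g_k$, because no proper ideal of $\mathfrak g$ meets $\mathfrak g_k$ nontrivially. The irreducible space $V_k$ is a tensor product, with $\rho_k$ acting on one factor and $\rho'$ on the other. A tensor product of two nontrivial representations of a simple Lie algebra is reducible, so $\rho'=0$.

We have found that the spin-2 representation of $\mathfrak{so}(D-1)$ extends to $\mathfrak{so}(D)$. By the branching rules [15], a nontrivial irreducible representation of $\mathfrak{so}(D)$ stays irreducible only if $D$ is even and its highest weight is $(s,\dots,s,\pm s)$. It then restricts to the weight $(s,\dots,s)$. This equals $(2,0,\dots,0)$ only when $D=4$ and $s=2$. In that case $\rho_k$ is the representation of the self-dual or anti-self-dual Weyl tensor.

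Reality excludes this last possibility. The map $\rho$ is unique, so it commutes with complex conjugation. At a real point of $\Sigma$, $\rho_k$ is therefore a real five-dimensional representation of $\mathfrak{so}(1,3)$. But conjugation exchanges the two chiral Weyl representations, so neither is real.

Both cases are impossible, and $\mathfrak t=0$.

### 4.5 Poincaré as the full symmetry algebra

We now have $q(k)=f(k)\,\mathbb 1$, and (4.5) becomes

$$
f(k_1+k_2)=f(k_1)+f(k_2)
$$

on triangles. The solutions form a $G$-invariant space. Polynomial functions on $\Sigma$ are the direct sum of the inequivalent irreducible spaces of harmonic polynomials of degree $l$, so we may test each $l$ separately.

The space of degree $l$ contains $(z\cdot k)^l$ for null $z$. We can choose $z\cdot k_1=z\cdot k_2=1$, using the component of $z$ orthogonal to the triangle to make it null. The condition is then $2^l=2$, so $l=1$. Hence $q=a\cdot k\,\mathbb 1$, which is a translation.

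Finally, let $q(x,k)$ have degree $r\ge1$ in $x$, as allowed by (4.3). Applying $r$ derivatives $\hat\partial$ to $Q$ gives symmetries of the type just classified. The part of $q$ of degree $r$ is therefore $\xi_\nu(x)k^\nu\,\mathbb 1$, with $\xi$ homogeneous of degree $r$.

The free equations imply $(2k\cdot\hat\partial+\hat\partial^2)q=0$. The part of degree $r-1$ in $x$ is

$$
k^\mu k^\nu\partial_\mu\xi_\nu=0\quad\text{on }\Sigma .
$$

A quadratic form that vanishes on $\Sigma$ is zero, so $\xi$ is a Killing vector and $r=1$. Subtracting the Lorentz transformation $\mathcal L_\xi h$ leaves a symbol independent of $x$, which is a translation. Subtracting that too leaves a trivial symmetry by (a). This proves (4.1).

### 4.6 Discrete transformations

There is no discrete internal symmetry either. Let $h\mapsto F[h]$ be local, with $F_0=0$ and $E[F]\approx0$, and suppose it has a local inverse on shell. Conjugation by $F$ maps symmetries to symmetries. By (4.1), for each Killing vector $\xi$ there is another, $\xi'$, with $\mathcal L_\xi F_1\simeq F_1\mathcal L_{\xi'}$. Equivalently,

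$$
\mathcal L_{\xi-\xi'}F_1\simeq-[\mathcal L_{\xi'},F_1].
$$

The symbol on the right has degree in $k$ at most that of $F_1$. The one on the left has higher degree unless $\xi'=\xi$. So $F_1$ is Poincaré invariant, and Schur's lemma gives $F_1\simeq\lambda h$ with $\lambda\ne0$.

Take $F_1=\lambda h$ by adding a trivial term. The next order is

$$
E_1[F_2]+(\lambda^2-\lambda)E_2(h,h)\simeq0.
$$

As in Section 4.3, this implies $(\lambda^2-\lambda)B=0$, so $\lambda=1$. The lowest term of $F-h$ now solves the free equations and has degree at least two. Repeated use of (3.1) gives $F\approx h$.

### 4.7 Consequences for the coset construction

The covariant form of massive gravity replaces ${\bf 1}^a$ by $\Lambda^a{}_b\,d\varphi^b$, with Stückelberg fields $\Lambda$ and $\varphi$ [16]. We start from this standard form, so we do not need the conditional equivalence argument in Section 4.5.2 of [3].

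Pull $\Lambda^{-1}{\bf e}$ back by $\varphi^{-1}$. Expanded about $\Lambda=1$ and $\varphi=x$, this is an invertible local change of variables in the sense of Section 2. Afterwards $\chi=(\varphi-x,\log\Lambda)$ are spectators. Variations of $\chi$ alone are exactly the diffeomorphisms and local Lorentz transformations with field dependent parameters. The antisymmetric part of the vielbein is auxiliary, as is an independent spin connection, and both can be eliminated.

A symmetry then gives $h$ a variation $Q(h,\chi)$. The part $Q(h,0)$ is itself a symmetry and obeys (4.1). Every term of the remainder contains a spectator, so the remainder is trivial by (a).

> *If a Lie algebra of any dimension acts on these fields by local symmetries of the dRGT equations, then each generator is the sum of a Poincaré transformation, a gauge transformation and a trivial one.*

This answers the question posed in [3]. A symmetry of dRGT can be written as $\mathcal L_\xi h+\mathcal OE$. For any other Poincaré invariant action, with equations $E'$, the transformation $\mathcal L_\xi h+\mathcal OE'$ is again a symmetry. Every symmetry thus survives every deformation and places no condition on it. The same holds if the dRGT terms are presented as Wess–Zumino terms, since those transformations also satisfy (2.1).

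The result also bears on [6], which asks whether the extra Goldstone field of the gauged special Galileon can drop out of the full action. If it does so and leaves the dRGT action, it is one more spectator. Local symmetries of the resulting equations then act on the graviton only through the Poincaré algebra.

## 5 Bi-gravity and multi-metric theories

### 5.1 Symmetries and algebras

With all metrics dynamical, the Poincaré transformations are themselves diffeomorphisms, and nothing else remains.

> *For the multi-gravity theories of Section 1.1, every symmetry has the form*
> $$Q_I\approx\mathcal L_\zeta g_I, \tag{5.1}$$
> *where the local vector field $\zeta$ is the same for all $I$.*

In the vielbein formulation, the overall Lorentz frame is a spectator. The argument of Section 4.7 then adds only the diagonal local Lorentz transformations to (5.1).

To prove (5.1), adjoin a spectator vector field $\xi$. The diffeomorphism $\delta_\xi g_I=\mathcal L_\xi g_I$ is a symmetry of the enlarged system. Its commutator with $Q$ is a symmetry linear in $\xi$, so (a) gives

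$$
[\delta_\xi,\delta_Q]\approx\delta_{\zeta(\xi)}, \tag{5.2}
$$

with $\zeta(\xi)$ local and linear in $\xi$. We now substitute Killing vectors for $\xi$.

### 5.2 Reduction to flavor transformations

At degree zero, (5.2) says that $\mathcal L_\xi Q_0$ is linearized gauge. The massive components of $Q_0$ are thus constant, and they vanish by their field equations. The curvature of $Q_0^H$ is a Poincaré invariant Weyl tensor, so it vanishes too. After subtracting a diffeomorphism we have $Q_0=0$.

The left side of (5.2) now has no term of degree zero, so the field independent part of $\zeta(\xi)$ is a Killing vector. At degree one we obtain

$$
[\mathcal L_\xi,Q_1]\simeq\mathcal L_{\sigma(\xi)}+\text{linearized gauge}, \tag{5.3}
$$

where $\sigma(\xi)$ is Killing.

The Poincaré algebra acts faithfully on the massive fields, so the Jacobi identity makes $\sigma$ a derivation of this algebra. By Whitehead's lemma, we can subtract a Poincaré transformation from $Q$ so that $\sigma$ vanishes on the Lorentz subalgebra. By Schur's lemma, it then multiplies translations by a constant $c$.

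On massive components this gives $[\Box,Q_1]\simeq2c\,\Box$. Take the $A$ component on a solution in which only $\phi^A$ is nonzero. The left side vanishes, because $Q_1$ maps solutions to solutions. The right side is $2c\,m_A^2\phi^A$, so $c=0$.

Thus $Q_1$ is Poincaré invariant modulo linearized gauge terms. By (b), we may take it to have constant coefficients. We examine its components in turn.

**Massive components.** The equation $(\Box-m_A^2)Q_1^A\simeq0$ makes the symbol vanish on every family of waves except those of mass $m_A$. On those, Lorentz invariance and Schur's lemma make it a constant matrix in flavor space.

**Massless component.** Write

$$
Q_1^H=r(\partial)\phi+\sum_jq_j(\partial)H,
$$

where $q_j$ has exactly $j$ derivatives. Since $\Box\,{\rm Riem}(Q_1^H)\simeq0$, the curvature vanishes on massive waves and on pure gauge waves.

The equations for $H$ are homogeneous in derivatives. Each ${\rm Riem}(q_jH)$ is therefore separately gauge invariant and Lorentz covariant. It defines an equivariant map from traceless tensors of shape $(j+2,2)$ to those of shape $(2,2)$, and so vanishes for $j>0$. By (3.3), we can remove $r$ and every $q_{j>0}$.

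The remaining matrix $q_0$ sends $k_{(\mu}\epsilon_{\nu)}$ to a polarization with zero curvature, which has the form $k_{(\mu}\epsilon'_{\nu)}$. Exchanging the roles of $k$ and $\epsilon$ shows that $k_{(\mu}\epsilon_{\nu)}$ is an eigenvector whenever $k$ and $\epsilon$ are independent. The eigenvalue is continuous and takes finitely many values, so it is constant. These tensors span all symmetric tensors, so $q_0$ is a multiple of the identity.

Up to diffeomorphisms and trivial terms, we have reached

$$
Q_I=\sum_J\lambda_{IJ}h_J+O(h^2),\qquad[\lambda,\mathsf M]=0, \tag{5.4}
$$

with $\lambda$ a constant real matrix.

### 5.3 Interacting theories

Normalize the equations as $E^I=w_I^{-1}\delta S/\delta h_I$, so that $E_1$ commutes with $\lambda$. The analogue of (4.4) is

$$
E_1[Q_2]+2E_2(h,\lambda h)-\lambda E_2(h,h)\simeq0. \tag{5.5}
$$

Each $\hat\partial_\mu Q_2$ solves the free equations, so it is linearized gauge by (3.1) and (3.3). By (b), we may replace $Q_2$ in (5.5) by an expression with constant coefficients.

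Evaluate (5.5) on the first two waves of (3.4), along mass eigenvectors $u$ and $v$. Contract the result with the third wave, along a mass eigenvector $t$. The $E_1$ term drops out, because $E_1$ is self-adjoint and annihilates the third wave. Both $\lambda$ and its adjoint preserve the eigenspaces of $\mathsf M$, so the other terms are all given by (3.5). Writing $(u\circ v)_I=u_Iv_I$, we find

$$
\big\langle t,\;(\lambda u)\circ v+u\circ(\lambda v)-\lambda(u\circ v)\big\rangle=0. \tag{5.6}
$$

The mass eigenvectors span $\mathbb R^{\mathcal N}$, so $\lambda$ is a derivation of the product $\circ$. This is the commutative algebra familiar from the study of several massless gravitons [17].

Each coordinate basis vector $b$ satisfies $b\circ b=b$, and so $\lambda b=2\,b\circ\lambda b$. Comparing components gives $\lambda b=0$. Hence $\lambda=0$, and (a) completes the proof of (5.1).

## 6 Conclusions

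We have classified the local symmetries of massive gravity and multi-gravity about flat space in all dimensions $D\ge4$. Modulo gauge and trivial transformations, massive gravity has the Poincaré algebra and multi-gravity has none. The expectation in [3] that no breaking pattern singles out the dRGT potentials is therefore correct for every group that acts locally on these fields.

The interactions enter the proofs only through the on-shell cubic vertex. One Einstein–Hilbert amplitude, (3.5), is enough, and no potential can change it. This is why the result holds uniformly in the couplings, including those of the parity violating terms.

The classification holds to all orders in the fields, and it has definite limits. It does not cover nonlocal transformations, transformations that are singular at the flat vacuum, or theories with additional propagating fields such as superpartners. It also leaves open the cases of curved vacua and of three dimensions. A continuous symmetry that explains the dRGT tuning about flat space in $D\ge4$ would have to be nonlocal, be singular at the vacuum, or act on new degrees of freedom.

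## A The Lorentz fields

Consider a sum of terms (1.2) with a flat vacuum, rescaled so that ${\bf e}_I={\bf 1}$. Write $e_I=1+s_I+a_I$, with $s_I$ symmetric and $a_I$ antisymmetric. The potential has no linear term, and its quadratic part is

$$
V_2=\sum_{I,J}c_{IJ}\Big({\rm tr}\,s_I\,{\rm tr}\,s_J-{\rm tr}\,s_Is_J+a_{I\mu\nu}a_J^{\mu\nu}\Big)+\tfrac12\sum_{I,J}d_{IJ}\,\epsilon^{\mu\nu\rho\sigma}a_{I\mu\nu}a_{J\rho\sigma}.
$$

The matrices $c$ and $d$ are real and symmetric, and $d$ occurs only in $D=4$. It comes from the parity violating terms, since $\eta_{ab}{\bf e}_I^a\wedge{\bf e}_J^b$ depends only on $a_I-a_J$ at first order. The symmetric fields have Fierz–Pauli mass terms, with $c_{IJ}\propto w_I\mathsf M_{IJ}$.

In multi-gravity, local Lorentz invariance removes the common part of the $a_I$. If the nonzero squared masses are positive, $c$ is definite on the remaining combinations. The same is true in massive gravity, where $c$ is a nonzero number.

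In $D=4$, the Hessian on the self-dual and anti-self-dual parts of $a_I$ is $c\pm id$. It is invertible, because the real part of $\bar v^{T}(c\pm id)v$ is $\bar v^{T}cv$. In other dimensions the Hessian is $c$.

The equations for the relative Lorentz frames therefore have a unique solution as power series in the $h_I$. Substituting it gives an action of the form (1.1). The variation of the eliminated fields under a symmetry is fixed on shell by that of the $h_I$, so the two formulations have the same symmetries modulo gauge and trivial ones.
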